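\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf A short proof of low regularity well-posedness for the
Dirac--Klein--Gordon system on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pecher's local and global
well-posedness theorems for the one-dimensional Dirac--Klein--Gordon system,
for his full range of exponents and in his solution spaces. The null structure
enters through a linear embedding between the Bourgain spaces of left-moving
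and right-moving waves. With this embedding, each nonlinear estimate follows in
one line from the Sobolev product law on the real line.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.8em}{\it 2020 Mathematics Subject Classification:}
35Q40, 35L70 \\
{\it Key words and phrases:} Dirac--Klein--Gordon system, low regularity,
Bourgain spaces, Sobolev product law}
\setcounter{section}{-1}

\section{Introduction}
On the real line the Dirac--Klein--Gordon system reads
\begin{align}
-i\beta\psi_t+i\alpha\beta\psi_x+M\psi&=g\phi\psi ,\label{D}\\
\phi_{tt}-\phi_{xx}+m^2\phi&=\la\beta\psi,\psi\ra_{{\bf C}^2},\label{KG}
\end{align}
and we prescribe
\begin{equation}\label{data}
\psi(0)=\psi_0\in H^{-l},\qquad \phi(0)=\phi_0\in H^k,\qquad
\phi_t(0)=\phi_1\in H^{k-1}.
\end{equation}
The unknowns are a ${\bf C}^2$-valued spinor $\psi$ and a real field $\phi$. The
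parameters $M,m,g$ are real, and $\alpha,\beta$ are anticommuting hermitian
$2\times2$ matrices whose squares are the identity.

Chadam \cite{C} solved the problem globally for $l=-1$, $k=1$. The regularity
was then lowered by Bournaveas \cite{B}, Fang \cite{F}, Bournaveas and Gibbeson
\cite{BG} and Machihara \cite{M}. Using the null structure found by d'Ancona,
Foschi and Selberg \cite{AFS}, Pecher \cite{P} proved local well-posedness for
\begin{equation}\label{range}
l<\tfrac14,\qquad k>0,\qquad 2l+k<1,\qquad l+k\le1,\qquad k\ge|l| ,
\end{equation}
and global existence for $l=0$, $0<k<\frac12$. Selberg and Tesfahun \cite{ST}
removed the condition $2l+k<1$. Machihara, Nakanishi and Tsugawa \cite{MNT}
reached the region $l<\frac12$, $|l|\le k\le1-l$, which is optimal (see also
\cite{MO}).

The difficulty lies in products that involve waves travelling in both
directions. In \cite{P} they are converted by duality into trilinear integrals.
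These are split according to the signs and sizes of the frequencies and
according to the largest of three modulations. The closest predecessor of our
proof is that of Selberg and Tesfahun, who shortened the argument by using
constant spinor projections; we use these too. They retain the duality argument
and the three-wave resonance inequality with its alternatives, and they finish
with a product law for wave-Sobolev spaces. Candy \cite{Ca} proves a general
family of such estimates by dyadic decomposition. The paper \cite{MNT} uses
product Sobolev spaces in the null coordinates $x\pm t$, as Keel and Tao
\cite{KT} did for wave maps. There the one-dimensional product law applies
directly, but the spaces differ from those of \cite{P}, and further estimates
are needed to localize in time and to control the solution at fixed times (cf.\
\cite[Sections 2 and 4]{BCM}).

Our aim is a simpler proof of Pecher's theorems; we do not recover the larger
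regions of \cite{ST,MNT}. If all waves travel in the \emph{same} direction, a
product estimate amounts to two applications of the Sobolev product law, as is
remarked in \cite{Ca}. We observe that no other case has to be considered. The
inequality
\begin{equation}\label{key}
\la\xi\ra\le\la\tau+\xi\ra\la\tau-\xi\ra,\qquad \la\cdot\ra=(1+|\cdot|^2)^{1/2},
\end{equation}
embeds a space of left-moving waves into a space of right-moving waves with
negative modulation index and \emph{higher} spatial regularity, and vice versa.
In every product that occurs, exactly one of three objects (the two factors and
the result) has the wrong direction, and this embedding turns it around. The
elementary inequality (\ref{key}) is the two-wave counterpart of the resonance
inequalities in \cite{P,ST}. Because it concerns a single function, we need no
duality, no comparison of modulations and no wave-Sobolev spaces. The product
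law also yields the linear estimate, which is usually quoted from \cite{GTV},
so the proof relies on no result from the papers above.

Section 1 reduces the system to four transport equations. Section 2 contains the
estimates, of which Lemma \ref{bilinear} is the central one, and the local
result (Theorem \ref{local}). The global result (Theorem \ref{global}) is proved
in Section 3.

We write $\tilde u(\xi,\tau)=\iint e^{-i(x\xi+t\tau)}u\,dx\,dt$. The solution
spaces of \cite{P} are $X^{s,\theta}_\pm$ (for spinors) and $Y^{s,\theta}_\pm$
(for scalars), both with the norm
$\|\la\xi\ra^s\la\tau\pm|\xi|\ra^\theta\tilde u\|_{L^2}$. We shall work in the
spaces $Z^{s,\theta}_\pm$ of tempered distributions with finite norm
\[
\|u\|_{Z^{s,\theta}_\pm}=\|\la\xi\ra^s\la\tau\pm\xi\ra^\theta\tilde u\|_{L^2}.
\]
Schwartz functions are dense in them, complex conjugation is an isometry, and
$Z^{s,0}_+=Z^{s,0}_-$. For $\theta>\frac12$, Cauchy--Schwarz in $\tau$ shows that
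$Z^{s,\theta}_\pm$ embeds into the bounded continuous functions from $\R$ to
$H^s$. The suffix $[0,T]$ denotes the Banach space of restrictions to $0<t<T$,
normed by the infimum over all extensions.

\section{Preliminaries}
Since $\beta$ is unitary and anticommutes with $\alpha$, there is an orthonormal
basis $e_+$, $e_-=\beta e_+$ of ${\bf C}^2$ with $\alpha e_\pm=\pm e_\pm$. Let
$\psi=u_+e_++u_-e_-$. Then $\la\beta\psi,\psi\ra_{{\bf C}^2}=2\re(u_+\bar u_-)$.
Equation (\ref{D}) is equivalent to $\psi_t+\alpha\psi_x=i(g\phi-M)\beta\psi$,
that is, to
\begin{equation}\label{u}
(\partial_t\pm\partial_x)u_\pm=i(g\phi-M)u_\mp .
\end{equation}

Let $\Lambda$ be the Fourier multiplier in $x$ with symbol $i\sgn(\xi)\la\xi\ra$.
It preserves real functions, $\Lambda^2=\partial_x^2-1$, and $\Lambda-\partial_x$
has a bounded symbol. We define real functions $w_\pm$ by
\[
w_\pm=\tfrac12(\phi\mp\Lambda^{-1}\phi_t),\qquad\mbox{so that}\qquad
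\phi=w_++w_-,\quad \phi_t=\Lambda(w_--w_+).
\]
Then $(\partial_t\pm\Lambda)w_\pm=\mp\frac12\Lambda^{-1}(\phi_{tt}-\Lambda^2\phi)$,
and (\ref{KG}) becomes
\begin{equation}\label{w}
(\partial_t\pm\Lambda)w_\pm=\mp\Lambda^{-1}\Bigl(\re(u_\pm\bar u_\mp)
+\tfrac{1-m^2}{2}(w_++w_-)\Bigr).
\end{equation}
Conversely, the sum and the difference of the two equations (\ref{w}) show that
$\phi=w_++w_-$ satisfies $\phi_t=\Lambda(w_--w_+)$ and (\ref{KG}).

Put $U=(u_+,u_-,w_+,w_-)$, $L_\pm=1+\partial_t\pm\partial_x$ and
$L=\operatorname{diag}(L_+,L_-,L_+,L_-)$. The term $1$ is added to make $L$
invertible. The Cauchy problem now takes the form
\begin{equation}\label{system}
LU=N(U),\qquad U(0)=U_0\in E:=H^{-l}\times H^{-l}\times H^k\times H^k ,
\end{equation}
and $\|U_0\|_E$ is comparable to the norm of the data (\ref{data}). Here $N$ is
the sum of a linear and a quadratic part. The linear part consists of bounded
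Fourier multipliers in $x$ and does not couple $u_\pm$ with $w_\pm$. The
quadratic part has the components
\begin{equation}\label{quadratic}
ig(w_\pm u_\mp+w_\mp u_\mp)\quad\mbox{(equation for $u_\pm$)},\qquad
\mp\Lambda^{-1}\re(u_\pm\bar u_\mp)\quad\mbox{(equation for $w_\pm$)}.
\end{equation}

The results of \cite{P} are stated in terms of
\[
\psi_\pm=\tfrac12\bigl(I\pm\sgn(-i\partial_x)\alpha\bigr)\psi,\qquad
\phi_\pm=\phi\pm i(1-\partial_x^2)^{-1/2}\phi_t .
\]
Our unknowns are these, with the labels exchanged at negative frequencies. On the
Fourier side $(u_\pm e_\pm,2w_\pm)$ equals $(\psi_\pm,\phi_\pm)$ for $\xi>0$ and
$(\psi_\mp,\phi_\mp)$ for $\xi<0$. The same exchange turns $\tau\pm|\xi|$ into
$\tau\pm\xi$. It acts only in $x$, so it commutes with restriction in time.
Therefore, with both signs taken on each side and with equivalent norms,
\begin{equation}\label{classes}
\begin{split}
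&\psi_\pm\in X_\pm^{-l,\theta}[0,T],\quad\phi_\pm\in Y_\pm^{k,\theta}[0,T]\\
&\qquad\Longleftrightarrow\quad
u_\pm\in Z_\pm^{-l,\theta}[0,T],\quad w_\pm\in Z_\pm^{k,\theta}[0,T].
\end{split}
\end{equation}

\section{Local solutions}
We start with the classical product law, for which we borrow a notation used in
\cite{BCM}.

\begin{Def}
We write $s\prec(s_1,s_2)$ if
\[
s_1+s_2\ge0,\qquad s\le\min(s_1,s_2),\qquad s<s_1+s_2-\tfrac12 .
\]
\end{Def}

\begin{lemma}\label{product}
Let $\theta\prec(\theta_1,\theta_2)$. For Schwartz functions $u,v$ and for
$\chi=\chi(t)\in H^{\theta_1}(\R)$ we have, with the same sign throughout,
\begin{align}
\|uv\|_{Z_\pm^{s,\theta}}&\le
C\|u\|_{Z_\pm^{s_1,\theta_1}}\|v\|_{Z_\pm^{s_2,\theta_2}}
&&\mbox{if } s\prec(s_1,s_2),\label{same}\\
\|\chi v\|_{Z_\pm^{s,\theta}}&\le
C\|\chi\|_{H^{\theta_1}}\|v\|_{Z_\pm^{s,\theta_2}}
&&\mbox{for every } s.\label{cutoff}
\end{align}
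\end{lemma}
\begin{proof}
We first show that for $F,G\ge0$ on $\R$ and $s\prec(s_1,s_2)$
\begin{equation}\label{oneD}
\|\la\cdot\ra^s(F*G)\|_{L^2}\le
C\|\la\cdot\ra^{s_1}F\|_{L^2}\|\la\cdot\ra^{s_2}G\|_{L^2}.
\end{equation}
If $\xi=\xi_1+\xi_2$, the two largest of $\la\xi\ra,\la\xi_1\ra,\la\xi_2\ra$ differ
by a factor of at most $2$. Any two of $-s,s_1,s_2$ have a nonnegative sum. Hence
\[
\la\xi\ra^{-s}\la\xi_1\ra^{s_1}\la\xi_2\ra^{s_2}\ge
C^{-1}\min(\la\xi\ra,\la\xi_1\ra,\la\xi_2\ra)^{s_1+s_2-s}.
\]
With $\rho=\la\cdot\ra^{s-s_1-s_2}\in L^2$, $f_1=\la\cdot\ra^{s_1}F$ and
$f_2=\la\cdot\ra^{s_2}G$ this gives
\[
\la\cdot\ra^s(F*G)\le C\bigl(\rho\,(f_1*f_2)+(\rho f_1)*f_2+f_1*(\rho f_2)\bigr).
\]
By the inequalities of Cauchy--Schwarz and Young, each of the three terms has
$L^2$-norm at most $\|\rho\|_{L^2}\|f_1\|_{L^2}\|f_2\|_{L^2}$. This proves
(\ref{oneD}).

Now use the Fourier variables $\xi$ and $\sigma=\tau\pm\xi$. This substitution is
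linear with determinant $1$, so it preserves convolutions. Minkowski's inequality
and (\ref{oneD}) in $\xi$ give
$\|\la\xi\ra^s\widetilde{uv}\|_{L^2_\xi}\le C(F*G)(\sigma)$, where
$F(\sigma)=\|\la\xi\ra^{s_1}\tilde u\|_{L^2_\xi}$ and
$G(\sigma)=\|\la\xi\ra^{s_2}\tilde v\|_{L^2_\xi}$. Applying (\ref{oneD}) in
$\sigma$ we obtain (\ref{same}). Multiplication by $\chi$ is a convolution in
$\sigma$ alone, so (\ref{cutoff}) follows in the same way with $F=|\hat\chi|$ and
$s_2=s$.
\end{proof}

In particular, multiplication by $\eta\in C_0^\infty(\R_t)$ is bounded on every
$Z^{s,\theta}_\pm$. The next lemma reverses the direction of a wave.

\begin{lemma}\label{turn}
For $a\ge0$ and every $s$ we have
$\|u\|_{Z_\pm^{s+a,-a}}\le\|u\|_{Z_\mp^{s,a}}$.
\end{lemma}
\begin{proof}
We have $\la\tau+\xi\ra^2\la\tau-\xi\ra^2\ge1+2\tau^2+2\xi^2$, which implies
(\ref{key}). Thus $\la\xi\ra^a\la\tau\pm\xi\ra^{-a}\le\la\tau\mp\xi\ra^a$.
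\end{proof}

From now on we assume (\ref{range}) and fix $\epsilon$, $a$, $b$ with
\begin{equation}\label{eps}
0<3\epsilon<\min\bigl(\tfrac12,\;k,\;\tfrac12-2l,\;1-2l-k\bigr),\qquad
a=\tfrac12-3\epsilon,\qquad b=\tfrac12+\epsilon .
\end{equation}
There is one estimate for each of the three products in (\ref{quadratic}).

\begin{lemma}\label{bilinear}
For Schwartz functions $u,v,w$,
\begin{align*}
\|wv\|_{Z_\pm^{-l,-a}}&\le C\|w\|_{Z_\pm^{k,b}}\|v\|_{Z_\mp^{-l,b}},\\
\|wv\|_{Z_\pm^{-l,-a}}&\le C\|w\|_{Z_\mp^{k,b}}\|v\|_{Z_\mp^{-l,b}},\\
\|uv\|_{Z_\pm^{k-1,-a}}&\le C\|u\|_{Z_\pm^{-l,b}}\|v\|_{Z_\mp^{-l,b}}.
\end{align*}
\end{lemma}
\begin{proof}
Since $0<a<b$, Lemma \ref{turn} gives $Z_\mp^{-l,b}\subset Z_\pm^{a-l,-a}$ and
$Z_\mp^{-l-a,a}\subset Z_\pm^{-l,-a}$. Together with (\ref{same}) we get the
continuous inclusions
\begin{align*}
Z_\pm^{k,b}\cdot Z_\mp^{-l,b}&\subset Z_\pm^{k,b}\cdot Z_\pm^{a-l,-a}
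\subset Z_\pm^{-l,-a},\\
Z_\mp^{k,b}\cdot Z_\mp^{-l,b}&\subset Z_\mp^{-l-a,a}\subset Z_\pm^{-l,-a},\\
Z_\pm^{-l,b}\cdot Z_\mp^{-l,b}&\subset Z_\pm^{-l,b}\cdot Z_\pm^{a-l,-a}
\subset Z_\pm^{k-1,-a}.
\end{align*}
It remains to check the hypotheses of (\ref{same}). The relations
$-a\prec(b,-a)$ and $a\prec(b,b)$ hold because $0<a<\frac12<b$. The three lines
also require, respectively,
\[
-l\prec(k,a-l),\qquad -l-a\prec(k,-l),\qquad k-1\prec(-l,a-l).
\]
The first two follow from $k\ge|l|$ and $3\epsilon<k$. The third says that
$3\epsilon\le\frac12-2l$, $l+k\le1$ and $3\epsilon<1-2l-k$.
\end{proof}

As in \cite{P}, products of rough functions are defined by continuous extension
from smooth ones. For $\eta\in C_0^\infty(\R_t)$ the identities
$\eta(uv)=(\eta u)v=u(\eta v)$ persist by density. So the restriction of a
product to a time interval depends only on the restrictions of the factors, and
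Lemma \ref{bilinear} holds in the restricted spaces with the same constants.

Let $\cZ^\theta=Z_+^{-l,\theta}\times Z_-^{-l,\theta}\times Z_+^{k,\theta}\times
Z_-^{k,\theta}$, where the last two components are real. The linear part of $N$
is bounded on $\cZ^0$, and $\cZ^b\subset\cZ^0\subset\cZ^{-a}$. The quadratic part
(\ref{quadratic}) is covered by Lemma \ref{bilinear}. Consequently
\begin{equation}\label{N}
\|N(U)-N(V)\|_{\cZ^{-a}}\le
C\bigl(1+\|U\|_{\cZ^b}+\|V\|_{\cZ^b}\bigr)\|U-V\|_{\cZ^b},
\end{equation}
and the same holds on any time interval with the same $C$.

The last ingredient is the usual linear estimate (cf.\ \cite{GTV}).

\begin{lemma}\label{linear}
Let $0<T\le1$, $f\in H^s$ and $F\in Z_\pm^{s,-a}[0,T]$. The problem $L_\pm u=F$,
$u(0)=f$ has exactly one solution in $C^0([0,T],H^s)$. It is real if $f$ and $F$
are, and
\[
\|u\|_{Z_\pm^{s,b}[0,T]}\le
C\bigl(\|f\|_{H^s}+T^\epsilon\|F\|_{Z_\pm^{s,-a}[0,T]}\bigr)
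\]
with $C$ independent of $T$.
\end{lemma}
\begin{proof}
If $L_\pm u=0$, then $e^tu(t,x\pm t)$ does not depend on $t$. This gives
uniqueness, and with it the assertion on real solutions. For existence, extend
$F$ to an element of $Z_\pm^{s,-a}$ and let $\chi$ be the indicator function of
$[0,T]$. From $|\hat\chi(\sigma)|\le\min(T,2/|\sigma|)$ we get
$\|\chi\|_{H^{1/2-\epsilon}}\le CT^\epsilon$. Since
$b-1\prec(\frac12-\epsilon,-a)$, (\ref{cutoff}) and density define $\chi F$, with
\[
\|\chi F\|_{Z_\pm^{s,b-1}}\le CT^\epsilon\|F\|_{Z_\pm^{s,-a}} .
\]
This distribution vanishes for $t<0$ and equals $F$ for $0<t<T$. Set
\[
u=e^{-|t|}f(x\mp t)+L_\pm^{-1}(\chi F),\qquad
L_\pm^{-1}G=\int_0^\infty e^{-r}G(t-r,x\mp r)\,dr .
\]
The first term has Fourier transform $2\la\tau\pm\xi\ra^{-2}\hat f(\xi)$, so its
$Z_\pm^{s,b}$-norm is $C\|f\|_{H^s}$. It is annihilated by $L_\pm$ for $t>0$. The
operator $L_\pm^{-1}$ has symbol $(1+i(\tau\pm\xi))^{-1}$ and is an isometry from
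$Z_\pm^{s,b-1}$ onto $Z_\pm^{s,b}$. So the second term is continuous in $t$ with
values in $H^s$. It vanishes for $t<0$, hence also at $t=0$. Thus $u$ is the
solution, and the infimum over the extensions of $F$ gives the estimate.
\end{proof}

We can now prove the local theorem of \cite{P}.

\begin{theorem}\label{local}
Let $l,k$ satisfy (\ref{range}) and let $\epsilon>0$ be as small as in
(\ref{eps}). For all data (\ref{data}) there is a time
$T=T(\|\psi_0\|_{H^{-l}},\|\phi_0\|_{H^k},\|\phi_1\|_{H^{k-1}})>0$ and a solution
of (\ref{D})--(\ref{data}) with
\[
\psi_\pm\in X_\pm^{-l,\frac12+\epsilon}[0,T],\qquad
\phi_\pm\in Y_\pm^{k,\frac12+\epsilon}[0,T].
\]
Solutions in this class are unique on any time interval. Moreover
\[
(\psi,\phi,\phi_t)\in C^0([0,T],H^{-l}\times H^k\times H^{k-1}),
\]
and the solution is a Lipschitz function of the data on bounded sets.
\end{theorem}
\begin{proof}
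By (\ref{classes}) we have to solve (\ref{system}) in $\cZ^b[0,T]$, whose norm we
denote by $\|\cdot\|_T$. Let $T\le1$, and let $\Phi(U)$ be the solution of
$L\Phi(U)=N(U)$ with initial value $U_0$. By Lemma \ref{linear}, (\ref{N}) and
$N(0)=0$,
\begin{equation}\label{contraction}
\begin{split}
\|\Phi(0)\|_T&\le C_0\|U_0\|_E,\\
\|\Phi(U)-\Phi(V)\|_T&\le C_0T^\epsilon(1+\|U\|_T+\|V\|_T)\|U-V\|_T .
\end{split}
\end{equation}
If $R\ge2C_0\|U_0\|_E$ and $C_0T^\epsilon(1+2R)\le\frac12$, then $\Phi$ is a
contraction of the closed ball of radius $R$ into itself. Its fixed point is the
required solution. Fixed points for two data $U_0,V_0$ of norm at most $R/(2C_0)$
satisfy $\|U-V\|_T\le C_0\|U_0-V_0\|_E+\frac12\|U-V\|_T$, which gives the
Lipschitz dependence. Continuity in $t$ follows from $b>\frac12$.

Let $U,V\in\cZ^b[0,T']$ be any two solutions with the same data. Choose
$0<\delta\le\min(1,T')$ with $C_0\delta^\epsilon(1+\|U\|_{T'}+\|V\|_{T'})<1$. On
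$[0,\delta]$ both are fixed points of $\Phi$, so they coincide there by
(\ref{contraction}). The same $\delta$ works from any later starting time, and
finitely many steps give $U=V$.
\end{proof}

\section{Global existence}
For $l=0$ the conservation of charge allows us to continue the solution.

\begin{theorem}\label{global}
If $l=0$ and $0<k<\frac12$, the solution given by Theorem \ref{local} extends to
all times.
\end{theorem}
\begin{proof}
We first justify the conservation law at this regularity. Let
$\eta\in C_0^\infty((0,T))$ be real. For a Schwartz function $U\in\cZ^b$ let
$R_\pm=(\partial_t\pm\partial_x)u_\pm-i(g\phi-M)u_\mp$ be the first two components
of $LU-N(U)$. Since $\phi$ and $u_-\bar u_++u_+\bar u_-$ are real, integration by
parts gives
\[
-\int\eta'(t)\|\psi(t)\|_{L^2}^2\,dt
=2\re\sum_\pm\iint\eta R_\pm\bar u_\pm\,dx\,dt .
\]
By (\ref{N}), the map $U\mapsto\eta R_\pm$ is continuous from $\cZ^b$ to
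$Z_\pm^{0,b-1}$, and this space pairs continuously with $Z_\pm^{0,b}$ because
$1-b<b$. So the identity extends to all $U\in\cZ^b$. If $U$ is a solution on
$[0,T]$, then $\eta R_\pm=0$. Hence $\|\psi(t)\|_{L^2}=\|\psi_0\|_{L^2}$.

The rest of the argument is that of \cite{BG,P}. Since $L^1\subset H^{k-1}$ for
$k<\frac12$, we have $\|u_+\bar u_-(t)\|_{H^{k-1}}\le C\|\psi_0\|_{L^2}^2$. The
group $e^{t\Lambda}$ is unitary on $H^k$. By Duhamel's formula for (\ref{w}), the
function $y(t)=\|w_+(t)\|_{H^k}+\|w_-(t)\|_{H^k}$ therefore satisfies
\[
y(t)\le y(0)+C\int_0^t\bigl(\|\psi_0\|_{L^2}^2+y(r)\bigr)\,dr .
\]
By Gronwall's lemma $\|U(t)\|_E$ stays bounded on bounded time intervals, so on
each of them Theorem \ref{local} can be reapplied with a fixed time step. If we
let consecutive steps overlap, uniqueness and a smooth partition of unity in $t$
show that the solution lies in $\cZ^b[0,T]$ for every $T>0$. Negative times are
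covered by the reflection $(t,x)\mapsto(-t,-x)$, which only changes the signs of
$g$ and $M$.
\end{proof}

\end{document}
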